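\documentclass[preprint,eqsecnum,aps]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Regular Gravitating Dyons with Vaidya Exterior\\ and their Collapse to Extremal Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The dyons of Einstein-Yang-Mills-Higgs (EYMH) theory that are known in Vaidya spacetime are Abelian and singular at all times. We construct initially regular dyons with a non-Abelian core which coincide with them outside a light cone, and ask when such a dyon can become an exactly extremal black hole in finite time. In spherical symmetry and in units $8\pi G=1$, this is possible for every Higgs self-coupling and every electric charge if the Higgs expectation value obeys $\xi\le1$. It is never possible if $\xi\ge\pi/\sqrt2$. Both constants are optimal. The collapse can also be achieved without null dust, so that magnetically charged black holes violate the third law even in pure Einstein-Yang-Mills theory. The upper threshold follows from a gravitating version of the Bogomolny bound.
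\end{abstract}
\maketitle

\section{Introduction}

\noindent The monopole of 't~Hooft and Polyakov \cite{hooft,polyakov} and the dyon of Julia and Zee \cite{jz} carry their charges in a smooth non-Abelian core. When gravity is included, the Einstein-Yang-Mills-Higgs (EYMH) equations admit two kinds of static solutions. There are embedded Reissner-Nordstr\"om (RN) solutions \cite{bais,cho}, which have no core. There are also regular solutions, found numerically up to a maximal value of the Higgs expectation value $\xi$ \cite{lnw,bfm}. For dyons with very large electric charge and no Higgs potential, Ibadov, Kleihaus, Kunz and Neemann \cite{ibadov} identified a limiting solution which exists up to $\xi=\pi/\sqrt2$, in units $8\pi G=1$.\\

\noindent Nonstatic solutions with null dust were obtained in Vaidya spacetime by Ghosh and Singh for monopoles \cite{ghosh}, and by Tripathi, Nandan, Dehnen and Purohit for dyons \cite{tndp}. The latter have an arbitrary mass function and constant charges $q_e$ and $|q_m|=1/e$. They are of the first kind. The Vaidya form of the metric forbids any radial variation of the non-Abelian amplitudes, so the charges reside in a singularity that is present at all times. This leaves open whether these fields can be produced by a regular dyon, and which final states can then be reached.\\

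\noindent The delicate final state is the extremal one, which the third law of black hole mechanics \cite{israel} declares unattainable. Lue and Weinberg \cite{lue} proposed reaching it by dropping neutral matter onto a nearly critical monopole, possibly with a small black hole at its centre, and studied this numerically. Kehle and Unger \cite{ku} disproved the third law for an electrically charged scalar field by characteristic gluing. Reall \cite{reall} showed that extremal RN cannot form from matter obeying a local mass-charge inequality. Sharp conditions were recently found for massive charged dust by Kehle and Melo de Oliveira \cite{km}, and for a charged Klein-Gordon field by Lee \cite{lee}. For rotating vacuum black holes see \cite{crump,czimek}. The charged results concern an Abelian gauge field, whose magnetic charge vanishes on a regular slice $\mathbb R^3$. We know of no corresponding theorem for a Yang-Mills field.\\

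\noindent In the present work we answer these questions in spherical symmetry. By a \emph{collapse solution} we mean a smooth solution with an asymptotically flat Cauchy surface $\Sigma\cong\mathbb R^3$, on which the symmetry spheres have positive outgoing and negative ingoing expansion. We say that the \emph{extremal dyon forms} if some collapse solution has, after a finite advanced time, exactly the event horizon and exterior of the extremal RN dyon. With $\lambda\ge0$ the Higgs self-coupling, we prove the following.
\begin{enumerate}
\item[(i)] Let $\xi\le1$, with $\lambda$ and $q_e$ arbitrary. There are collapse solutions which equal the Vaidya dyon of \cite{tndp} outside a light cone. The extremal dyon forms, both with and without null dust. It also arises from smooth data on $\mathbb R^3$ containing a subextremal black hole.
\item[(ii)] Let $1<\xi<\pi/\sqrt2$. All of (i) holds when $|q_e|$ is large and $\lambda$ is small. When $\lambda$ is large there is no collapse solution at all.
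\item[(iii)] Let $\xi\ge\pi/\sqrt2$. The extremal dyon does not form, whatever $\lambda$ and $q_e$.
\item[(iv)] The ADM mass of every collapse solution, measured as a length, obeys
\begin{equation}\label{bound}
M_{\rm ADM}\ \ge\ \sqrt{\frac{q_e^2+q_m^2}{2}}\ \sin\Big(\min\Big\{\frac{\xi}{\sqrt2},\frac\pi2\Big\}\Big).
\end{equation}
For $0<\xi<\pi/\sqrt2$ the sine cannot be replaced by any larger function of $\xi$.
\end{enumerate}

\section{Lagrangian and Field Equations}

\noindent We use the action of \cite{tndp},
\begin{gather}
S=\int\sqrt{-g}\,d^4x\,\Big(\frac{\mathcal R}{2}+L_M+L_{ND}\Big),\\
L_M=-\frac14F^a_{\mu\nu}F^{a\mu\nu}-\frac12D_\mu\Phi^aD^\mu\Phi^a-\frac\lambda4(\Phi^a\Phi^a-\xi^2)^2,
\end{gather}
with gauge group SO(3), gauge coupling $e$ and a triplet Higgs field. The null dust is neutral and moves radially, $T^{ND}_{\mu\nu}=\varrho\,\ell_\mu\ell_\nu$ with $\varrho\ge0$. From now on lengths are measured in units of $1/(\sqrt2e)$, and
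\begin{equation}
\alpha=\xi/\sqrt2,\qquad \beta^2=\lambda/e^2,\qquad Q_0=eq_e,\qquad R=\sqrt{1+Q_0^2}.
\end{equation}
The two thresholds are thus $\alpha^2=1/2$ and $\alpha=\pi/2$.\\

\noindent The general spherically symmetric configuration of hedgehog type \cite{witten,fm} is
\begin{align}
ds^2&=g_{ij}\,dx^idx^j+r^2d\Omega^2\quad(i,j=0,1),\qquad \Phi=\sqrt2\,h\,T_3,\\
eA&=a\,T_3+(w_1T_1+w_2T_2)\,d\theta+\big[(w_1T_2-w_2T_1)\sin\theta+T_3\cos\theta\big]d\phi .
\end{align}
Here $[T_1,T_2]=T_3$ cyclically, $a=a_idx^i$, $w=w_1+iw_2$ and $D_jw=\partial_jw+ia_jw$. For real $w$ and a purely temporal $a$ this is the generalized Julia-Zee ansatz in another gauge. At a regular centre $|w|=1$ and $h=0$. Let $(\mathbf n,\mathbf e)$ be a future and outward directed orthonormal frame of $g_{ij}$. We define
\begin{equation}
Q=r^2\,da(\mathbf e,\mathbf n),\qquad Z=1-|w|^2-iQ,\qquad N=\nabla^ir\nabla_ir=1-\frac{2m}{r}.
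\end{equation}
The complex function $Z$ combines the magnetic and electric charges seen on a sphere. The matter fields give $\frac12r^2T^M_{ij}=2S_{ij}-g_{ij}(S^k{}_k+U)$, where
\begin{align}
S_{ij}&=\re\big(\overline{D_iw}\,D_jw\big)+\tfrac12r^2\partial_ih\,\partial_jh,\\
U&=\frac{|Z|^2}{2r^2}+|w|^2h^2+\frac{\beta^2}{4}r^2(h^2-\alpha^2)^2 .\label{U}
\end{align}
The field equations that we shall need are
\begin{align}
\nabla_i\nabla_jr&=\frac m{r^2}\,g_{ij}-\frac r2\big(T_{ij}-g_{ij}T^k{}_k\big),\label{hess}\\
\partial_im&=\frac{r^2}2\big(T_{ij}-g_{ij}T^k{}_k\big)\nabla^jr,\label{dm}\\
X_\pm Q&=\pm2\im\big(\bar w\,D_{X_\pm}w\big),\label{gauss}\\
D^iD_iw&=\big[(|w|^2-1)/r^2+h^2\big]w,\label{wave}
\end{align}
where $X_+$ and $X_-$ are tangent to the outgoing and ingoing null rays. Along a radial null ray with affine parameter $\tau$, Eq.~(\ref{hess}) gives Raychaudhuri's inequality
\begin{equation}\label{ray}
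r_{\tau\tau}\le-\frac2r|D_\tau w|^2-r\,h_\tau^2 .
\end{equation}
A sphere is \emph{untrapped} if $r$ increases along its outgoing and decreases along its ingoing future null rays. It then has $N>0$.\\

\noindent The Vaidya dyon (Case I of \cite{tndp}) has $w=0$, $h=\alpha$, $Q=Q_0$ and
\begin{equation}\label{vaidya}
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad f=1-\frac{2M(v)}r+\frac{R^2}{r^2},
\end{equation}
with $T^{ND}_{vv}=2\dot M/r^2$. The extremal dyon is $M\equiv R$, with its horizon at $r=R$.\\

\noindent We next solve the constraints on a dust-free slice with metric $dr^2/\Gamma^2+r^2d\Omega^2$ and normal $\mathbf n$. A prime denotes $d/dr$ along the slice, on which we set $a_r=0$. Put $\nu=\mathbf nr$, so that $N=\Gamma^2-\nu^2$, and prescribe $D_{\mathbf n}w=\Gamma p$ and $\mathbf nh=0$. The momentum constraint is the $(\mathbf e,\mathbf n)$ component of (\ref{hess}). It merely fixes the radial extrinsic curvature to be $\nu'+rT(\mathbf n,\mathbf e)/2\Gamma$. Given this, and since $\Gamma>0$, the Hamiltonian constraint is equivalent to the tangential part of (\ref{dm}). The constraints therefore reduce to
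\begin{align}
Q'&=2\im(\bar wp),\label{cQ}\\
m'&=U+\Gamma^2\big(|w'|^2+|p|^2+\tfrac12r^2h'^2\big)-2\Gamma\nu\re(\bar pw').\label{cm}
\end{align}
Two types of data will be used.\\

\noindent\textbf{Type T.} Here $\nu=0$ and $\Gamma^2=N$. Equation (\ref{cm}) becomes linear in $N$,
\begin{equation}\label{T}
(rN)'=1-2U-N\big(2|w'|^2+2|p|^2+r^2h'^2\big).
\end{equation}
Any profiles for which $N>0$ give data whose spheres are all untrapped.\\

\noindent\textbf{Type P} (an ingoing pulse). Here $w$ is real, $p=w'$, and $h$ and $Q$ are constant. With $y=2\Gamma(\Gamma-\nu)$,
\begin{equation}\label{P}
m'=U+y\,w'^2 .
\end{equation}
Any smooth $y>\max(N,0)$ can be prescribed, by taking $\Gamma=y/(2\sqrt{y-N})$ and $\nu=\Gamma-\sqrt{y-N}$. The ingoing expansion is then negative, and the outgoing one has the sign of $N$. Where $w$ is constant, $N$ does not depend on $y$, and the choice $y=2N$ joins the data to type T.\\

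\noindent We rely on the standard local existence and uniqueness theorem \cite{cb}: smooth EYMH data obeying the constraints have a smooth globally hyperbolic development, which is unique in domains of dependence and inherits the symmetry. In our constructions dust appears only where the solution is explicit.

\section{Dyonic cores and their Vaidya exterior}

\noindent A \emph{core} will mean type T data on $0\le r\le r_1$ with $N>0$, such that
\begin{itemize}
\item near $r=0$ one has $w=1$ and $p=h=Q=0$;
\item at $r=r_1$ the fields join smoothly onto $w=p=0$, $h=\alpha$, $Q=Q_0$.
\end{itemize}
Near the centre the gauge field is then pure gauge and $N=1-\beta^2\alpha^4r^2/6$, so the data are smooth there. Beyond $r_1$, Eq.~(\ref{T}) gives the static slice of (\ref{vaidya}) with a constant mass $M_0$, that is,
\begin{equation}\label{light}
N=\Big(1-\frac Rr\Big)^2+\frac{2(R-M_0)}r .
\end{equation}
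We call the core \emph{light} if $r_1<R$ and $M_0<R$. Subsections A and B construct light cores. Subsections C and D show that any light core yields all the statements in (i). Subsections E and F give the obstructions. Throughout, $\rho=r/R$.

\subsection{Light cores for $\xi\le1$}

\noindent Let $\alpha^2\le1/2$. We take $w$ real and make the electric field proportional to the magnetic one,
\begin{equation}
Q=Q_0(1-w^2),\qquad p=-iQ_0w' .
\end{equation}
This solves (\ref{cQ}), and Eq.~(\ref{T}) becomes
\begin{align}
(\rho N)_\rho&=P-N\big(2w_\rho^2+\rho^2h_\rho^2\big),\label{ode}\\
P&=1-\frac{(1-w^2)^2}{\rho^2}-2w^2h^2-\frac{\beta^2R^2}2\rho^2(h^2-\alpha^2)^2 .
\end{align}
Fix $0<\rho_0<1/8$ with $\beta R\alpha\rho_0\le1$. Let $h$ vanish for $\rho\le\rho_0$ and rise smoothly to the constant value $\alpha$ at $2\rho_0$. For $\rho<1$ let
\begin{equation}
w=\sqrt{1-x},\qquad x=\chi(\rho)\rho^3,
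\end{equation}
where $\chi$ rises smoothly from $0$ for $\rho\le2\rho_0$ to $1$ for $\rho\ge1/2$. On $[0,2\rho_0]$ we have
\begin{equation}
P=1-2\alpha^2+(\alpha^2-h^2)\Big[2-\tfrac12\beta^2R^2\rho^2(\alpha^2-h^2)\Big]\ge0,
\end{equation}
and on $[2\rho_0,1)$ we have $P\ge x(1-x/\rho^2)\ge0$. Since (\ref{ode}) is linear and $N(0)=1$, it follows that $N>0$ on $[0,1)$.\\

\noindent For $\rho\ge1/2$ the profile is $w^2=1-\rho^3$, so that
\begin{equation}
\frac{2w_\rho^2}\rho=\frac{9\rho^3}{2w^2}\le\frac{9\rho^2}{2w^2}=-\frac{3w_\rho}w .
\end{equation}
By (\ref{ode}) the quotient $\rho N/w^3$ is therefore nondecreasing, and
\begin{equation}\label{threehalves}
\rho N\ge c\,(1-\rho)^{3/2}\qquad(1/2\le\rho<1)
\end{equation}
for some $c>0$. This is much larger than the extremal value $N\approx(1-\rho)^2$, and the surplus allows us to switch $w$ off before $\rho=1$. A square-root profile modified near the horizon is also the basis of the Abelian null gluing in \cite{lee}.\\

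\noindent Multiply $w$ by $\zeta((1-\rho)/\delta)$, where $\zeta$ rises smoothly from $0$ on $(-\infty,1]$ to $1$ on $[2,\infty)$. Nothing changes for $\rho\le1-2\delta$. On $I=[1-2\delta,1-\delta]$ we have $w^2\le6\delta$ and $|w_\rho|\le C\delta^{-1/2}$, where $C$ stands for constants independent of the small number $\delta$. Hence
\begin{equation}
\int_I\frac{2w_\rho^2}\rho\,d\rho\le C,\qquad P\ge1-\rho^{-2}-w^2\ge-C\delta .
\end{equation}
Integrating (\ref{ode}) from $1-2\delta$ and using (\ref{threehalves}), we obtain on $I$
\begin{equation}
\rho N\ge c\,\exp(-C)\,\delta^{3/2}-C\delta^2 .
\end{equation}
For small $\delta$ this gives $N>0$ on $I$ and $N(1-\delta)>\delta^2/(1-\delta)^2$. By (\ref{light}), \emph{we have a light core with $r_1=(1-\delta)R$, for every $\lambda$ and $q_e$.}\\

\noindent The charges inside such a core need not be static. Take a nonzero bump function $b$ supported where $w>0$, and replace $(w,p)$ by $\exp(i\varepsilon b)\,(w,\,p+\varepsilon b)$. Equation (\ref{cQ}) is unchanged and (\ref{T}) changes by $O(\varepsilon^2)$, so the core remains light for small $\varepsilon$. Equation (\ref{gauss}) now gives $\mathbf nZ=-2\varepsilon\Gamma\,(b|w|+ib'|w|^2)$. Both the magnetic and the electric charge functions then depend on time.

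\subsection{Light cores of large charge for $\xi<\pi/\sqrt2$}

\noindent Let $0<\alpha<\gamma\le\pi/2$, and first put $\beta=0$. The idea is to deposit the electric charge where the Higgs field vanishes. With $Q=Q_0q(\rho)$, and with all terms involving $w$ and $p$ dropped, Eq.~(\ref{T}) reads at large $R$
\begin{equation}\label{lim}
(\rho N)_\rho=1-\frac{q^2}{\rho^2}-N\rho^2h_\rho^2 .
\end{equation}
Put $\rho_0=1/\gamma$ and $\rho_1=\cos\alpha/(\gamma-\alpha)$. For $\rho<\rho_0$ take $q=h=0$ and $N=1$. For $\rho_0\le\rho\le\rho_1$ take $q=1$ and define $h\in[0,\alpha]$ and $\sigma=\sqrt N$ by
\begin{equation}\label{model}
\rho=\frac{\cos h}{\gamma-h},\qquad \sigma=1-(\gamma-h)\tan h .
\end{equation}
Here $\sigma>0$, because $\tan h<1/(\pi/2-h)$. Differentiating gives $\sigma\rho^2h_\rho=\cos h$, so $h$ increases from $0$ to $\alpha$. Also $\rho(1-\sigma)=\sin h$. We now use the identity
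\begin{equation}\label{id}
\big(r(1-\sigma)\big)'=\frac{2m'-(1-\sigma)^2}{2\sigma},
\end{equation}
which follows from $\sigma^2=1-2m/r$. It gives $2m'=(1+\cos^2h)/\rho^2=\rho^{-2}+N\rho^2h_\rho^2$, and this is (\ref{lim}). For $\gamma=\alpha$, Eq.~(\ref{model}) is the limiting solution of \cite{ibadov}, in which $h$ reaches $\alpha$ only at infinity. For $\gamma>\alpha$ we stop at $\rho_1$, where the mass is
\begin{equation}\label{mass}
\frac{M_0}R=\frac{\rho_1}2(1-\sigma^2)+\frac1{2\rho_1}=\sin\alpha+\frac12(\gamma-\alpha)\cos\alpha .
\end{equation}

\noindent To turn this model into a core, replace $q$ by a smooth step located just below $\rho_0$. Replace $h$ by a smooth function, equal to $0$ for $\rho\le\rho_0$ and to $\alpha$ for $\rho\ge\rho_1$, whose derivative is close to the old one in $L^2$. The coefficients of the linear equation (\ref{lim}) change little in $L^1$, so $N$ changes uniformly little. With these profiles fixed, set
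\begin{equation}
w=b_0(\rho)+R^{1/4}b_1(\rho),\qquad p=\frac{iQ'}{2w}\ \text{ on }\operatorname{supp}q_\rho,\qquad p=0\ \text{ elsewhere}.
\end{equation}
The smooth functions $b_0,b_1\ge0$ vanish for $\rho\ge\rho_0$. Near the centre $b_0=1$ and $b_1=0$, while $b_1=1$ on $\operatorname{supp}q_\rho$. Then (\ref{cQ}) holds, $wh=0$, and uniformly
\begin{equation}
w'^2=O(R^{-3/2}),\qquad|p|^2=O(R^{-1/2}),\qquad(1-w^2)^2/r^2=O(R^{-1}).
\end{equation}
Thus the coefficients of (\ref{T}) converge to those of (\ref{lim}) as $R\to\infty$. For large $R$ we get a core with $r_1=\rho_1R$ and with $M_0/R$ as close to (\ref{mass}) as we wish. For each such $R$, this persists for sufficiently small $\beta>0$.\\

\noindent Finally take $\gamma=\pi/2$ and write $\vartheta=\pi/2-\alpha$. Then $\rho_1=\sin\vartheta/\vartheta<1$. The right side of (\ref{mass}) equals $\cos\vartheta+\frac12\vartheta\sin\vartheta$, which is less than $1$ because $\vartheta/2<\tan(\vartheta/2)$. \emph{Light cores therefore exist for $0<\xi<\pi/\sqrt2$ when $|q_e|$ is large and $\lambda$ is small.}

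\subsection{Matching to Vaidya spacetime}

\noindent Take a light core and any $0<v_1<v_2$. Let $M(v)$ be any smooth nondecreasing function with $M=M_0$ for $v\le v_1$ and $M=M_1$ for $v\ge v_2$. In the spacetime (\ref{vaidya}) consider the slice $v=V(r)$, $r\ge r_1$, defined by
\begin{equation}
V(r_1)=0,\qquad V'=\kappa(r)/f(V,r),\qquad0<\kappa\le1 .
\end{equation}
We choose $\kappa=1$ near $r_1$ and for large $r$. In between we make $\kappa$ so small that $V<v_1$ for $r\le2\max(M_1,R)$. Then $f>0$ on the whole slice: at each point either $M=M_0<R$, or $r\ge2M_1$. The slice is spacelike, since $V'(2-fV')>0$, and its spheres are untrapped. It is a static slice near $r_1$, where it joins the core smoothly, and again near infinity.\\

\noindent Evolve the dust-free inner part of these data by the local existence theorem. By uniqueness the result agrees with (\ref{vaidya}) where the two overlap, so they can be patched together. \emph{This gives a collapse solution which equals the Vaidya dyon everywhere outside the outgoing light cone from the edge of the core.}\\

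\noindent That cone obeys $dr/dv=f/2$. Since $m(r_1)\ge0$, we have $M(v)\ge R^2/2r_1$, and hence $f\le1$ for $r\ge r_1$. On the cone, therefore, $r\le r_1+v/2$. Now choose
\begin{equation}
M_1\ge R,\qquad v_2<2(R-r_1).
\end{equation}
The cone has $r<R$ at $v=v_2$, so it lies inside the horizon $r=M_1+\sqrt{M_1^2-R^2}$. The event horizon and its entire future exterior belong to the Vaidya region. \emph{Every final mass $M_1\ge R$ is attained, and for $M_1=R$ the extremal dyon forms.} This realizes the scenario of \cite{lue} exactly.

\subsection{Collapse without dust and the third law}

\noindent A pulse of the gauge field can replace the dust. Take a light core and fix $r_2\in(r_1,R)$. Let $\varphi$ be smooth, positive on $(r_2,R)$ and zero elsewhere. For $r\ge r_1$ use type P data with $w=\varepsilon\varphi$, $h=\alpha$ and $Q=Q_0$. On $[r_2,R]$ set $y=y_0=2+R^2/r_1^2$, and join $y$ to $2N$ near $r_1$ and at large $r$. This is allowed, because $m\ge0$ implies $N\le1<y_0$. By (\ref{P}), the function $\varpi=m+R^2/2r$ obeys
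\begin{equation}
\varpi'=y_0w'^2+\alpha^2w^2+\frac{w^4-2w^2}{2r^2}\ge y_0w'^2-\frac{w^2}{r_1^2}
\end{equation}
on $[r_2,R]$. Since $w(R)=0$, we have $\int_r^Rw^2\le R^2\int_r^Rw'^2$, and so
\begin{equation}\label{varpi}
\varpi(R)-\varpi(r)\ge2\int_r^Rw'^2\,dr\qquad(r_2\le r\le R).
\end{equation}
As $\varepsilon$ runs from $0$ to $\infty$, $\varpi(R)$ runs continuously from $M_0<R$ to $\infty$. We fix $\varepsilon$ so that $\varpi(R)=R$. Then $\varpi<R$ on $[r_1,R)$ by (\ref{varpi}). Since $N=(1-R/r)^2+2(R-\varpi)/r$, all spheres of this slice $\Sigma_0$ are untrapped except the sphere $\mathcal S$ at $r=R$.\\

\noindent The part $r\ge R$ of $\Sigma_0$ is a slice of the extremal dyon. It evolves into the exterior of that black hole, bounded by the outgoing null ray $\mathcal H$ through $\mathcal S$. Near $\mathcal H$ the equations form a semilinear system in $1+1$ dimensions with $r>0$. As in \cite{ku}, local existence for the characteristic problem continues the solution smoothly across each compact segment of $\mathcal H$.\\

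\noindent It remains to show that the horizon is absent slightly earlier. Evolve $\Sigma_0$ a short time to the past, and use null coordinates $(u,v)$ with $u$ constant on $\mathcal H$. Equation (\ref{wave}) has the form $D_vD_uw=Jw$ with $J$ smooth, and $p=w'$ means that $D_uw=0$ on $\Sigma_0$ near $\mathcal S$. Suppose that $w$ vanished on a past segment of $\mathcal H$ ending at $\mathcal S$. Consider a triangle of small size $\delta$ bounded by $\mathcal H$, by $\Sigma_0$ and by an ingoing ray. Integrating in $v$ from $\Sigma_0$, and in $u$ from $\mathcal H$, gives on this triangle
\begin{equation}
\sup|w|\le C\delta\sup|D_uw|\le C^2\delta^2\sup|w| .
\end{equation}
Hence $w=0$ there, which contradicts $\varphi>0$ on $(r_2,R)$. As $w(\mathcal S)=0$, it follows that $D_vw$ does not vanish identically on any such segment. By (\ref{ray}), $\mathcal H$ is strictly expanding at all points before $\mathcal S$.\\

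\noindent Now push $\Sigma_0$ slightly into the past near $\mathcal S$, obtaining a new Cauchy surface $\Sigma$. Each displaced sphere lies on an outgoing ray which later meets $\Sigma_0$, so its outgoing expansion is positive by (\ref{ray}). The ingoing expansion stays negative by continuity. \emph{The extremal dyon thus forms without dust.} For $\xi=0$ the core of Subsection A has $h\equiv0$, and we obtain a solution of pure Einstein-Yang-Mills theory.\\

\noindent To violate the third law, we place a small black hole in the central ball $r\le r_0$ of the light core, where $w=1$ and $h=0$. Take $r_a\ll r_0$ and a nonzero bump function $b$ supported in $(r_a/4,r_a/2)$. In the ball use type P data with $w=1+\varepsilon b$ and $h=Q=0$. Set $y=2$ on $[r_a/4,2r_a]$, and $y=2N$ near $0$ and near $r_0$. By (\ref{P}), $N(r_a)$ is positive at $\varepsilon=0$ and tends to $-\infty$ as $\varepsilon\to\infty$. Choose $\varepsilon$ with $N(r_a)=0$. On $[r_a/2,r_0]$ we then have
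\begin{equation}
N=1-\frac{2\mu}r-\frac{\beta^2\alpha^4}6r^2,\qquad0<\mu\le\frac{r_a}2 .
\end{equation}
For small $r_a$ this gives $N'(r_a)>0$ and $N>0$ on $(r_a,r_0]$. The value $N(r_0)$ changes only by $O(r_a)$, so $N>0$ on $[r_0,r_1]$ and $M_0<R$ still hold. Either of the two exterior constructions can now be applied unchanged. The outermost marginal sphere of the resulting smooth data on $\mathbb R^3$ is a Schwarzschild or Schwarzschild-de Sitter horizon with positive surface gravity. \emph{The event horizon is nevertheless exactly extremal after a finite advanced time.} This completes the proof of (i) and of the first half of (ii).

\subsection{The mass bound and the obstruction for $\xi\ge\pi/\sqrt2$}

\noindent Consider any smooth solution, with or without dust. Take a curve of untrapped spheres which starts at the centre and runs outward, and which is piecewise spacelike or outgoing null. We use $r$ as its parameter. Split the tangent as $X_++X_-$, with $X_+$ future directed outgoing null and $X_-$ past directed ingoing null or zero. The numbers $t_\pm=X_\pm r$ are nonnegative and add up to $1$. On a spacelike piece $\nabla r=N(t_-X_++t_+X_-)/(2t_+t_-)$, and Eq.~(\ref{dm}) gives
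\begin{equation}
m'\ge U+N\sum_\pm\frac{S(X_\pm,X_\pm)}{t_\pm},
\end{equation}
the omitted dust term being nonnegative. On a null piece the same holds without the $X_-$ term. Put $k=|D_{X_+}w|+|D_{X_-}w|$. The Cauchy-Schwarz inequality and Eq.~(\ref{gauss}) yield
\begin{equation}\label{ineq}
m'\ge U+N\big(k^2+\tfrac12r^2h'^2\big),\qquad|Z'|\le2|w|k .
\end{equation}
With $\sigma=\sqrt N$, we introduce the locally Lipschitz functions
\begin{equation}
s=\sin\big(\min\{|h|,\pi/2\}\big),\qquad\Delta=r(1-\sigma)-|Z|\,s .
\end{equation}
They satisfy $s\le|h|$ and, almost everywhere, $|s'|\le\sqrt{1-s^2}\,|h'|$. We insert (\ref{ineq}) and (\ref{U}) into (\ref{id}), drop the Higgs potential, and complete two squares. The result is
\begin{equation}\label{key}
\Delta'+\psi\Delta\ \ge\ \frac{(\sigma k-|w|s)^2}\sigma+\frac1{2\sigma}\Big(\sigma r|h'|-\frac{|Z|\sqrt{1-s^2}}r\Big)^2+\frac{|w|^2(h^2-s^2)}\sigma\ \ge\ 0,
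\end{equation}
where $\psi=[r(1-\sigma)+|Z|s]/(2\sigma r^2)$. At the centre $m=O(r^3)$ and $Z=O(r^2)$, so $\psi$ is bounded there and $\Delta(0)=0$. Thus $\Delta\exp\int\psi$ is nondecreasing, and along the whole curve
\begin{equation}\label{local}
r\big(1-\sqrt N\big)\ \ge\ |Z|\,\sin\big(\min\{|h|,\pi/2\}\big).
\end{equation}
A related propagation argument for Abelian charged matter is used in \cite{km}.\\

\noindent Letting $r\to\infty$ on $\Sigma$ gives $M_{\rm ADM}\ge R\sin(\min\{\alpha,\pi/2\})$, which is (\ref{bound}). For small $\xi$ this reduces to Bogomolny's bound \cite{bog} on the energy, $8\pi M_{\rm ADM}\ge4\pi\xi\sqrt{q_e^2+q_m^2}$. It differs from the bound for time-symmetric data in \cite{gibbons}, which concerns the total amount of matter and not the ADM mass. Letting $\gamma\downarrow\alpha$ in (\ref{mass}), and attaching the static exterior (\ref{light}), we obtain collapse solutions with $M_{\rm ADM}/R$ arbitrarily close to $\sin\alpha$. This proves (iv). In particular, the limiting mass $R\sin\alpha$ found for static dyons in \cite{ibadov} is a lower bound at every charge and self-coupling.\\

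\noindent For (iii) we need strict inequality. Suppose that $h\ne0$ at the end of the curve. If $wh\ne0$ somewhere, the last term of (\ref{key}) is positive there, and $\Delta>0$ from then on. Otherwise let $\hat r$ be the last zero of $h$. Then $w=0$ beyond $\hat r$, so $w(\hat r)=0$ and $\hat r>0$. Since $U>0$ near $\hat r$, we get $m(\hat r)>0$, and hence $\Delta(\hat r)=\hat r(1-\sigma)>0$. In both cases $\Delta$ becomes positive before the end of the curve.\\

\noindent Now let $\alpha\ge\pi/2$, and suppose that the extremal dyon forms. By (\ref{ray}), the ingoing expansion is negative throughout the future of $\Sigma$. Follow the outgoing ray through an extremal horizon sphere into the past, until it meets $\Sigma$ or the centre. It has $r_\tau>0$ there, and $r_\tau$ is nonincreasing. Let $\mathcal S_*$ be its first sphere with $r_\tau=0$. From $\mathcal S_*$ onward $r_\tau=0$, so $r$, $|w|$, $h$ and $Q$ are constant by (\ref{ray}) and (\ref{gauss}). On $\mathcal S_*$, therefore, $r=|Z|=R$, $s=1$ and $\sigma=0$, which gives $\Delta=0$.\\

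\noindent On the other hand, $\mathcal S_*$ is joined to the centre by an untrapped curve, consisting of a part of $\Sigma$ (possibly empty) followed by the ray. On the ray $N=r_\tau Y$, where $Y$ is smooth and positive up to $\mathcal S_*$ because the ingoing expansion is negative. So $dr/\sigma=\sqrt{r_\tau/Y}\,d\tau$, and $\psi$ is integrable up to $\mathcal S_*$. The strict inequality above then gives $\Delta>0$ on $\mathcal S_*$, a contradiction. \emph{The extremal dyon does not form for $\xi\ge\pi/\sqrt2$.}

\subsection{The obstruction for $\xi>1$ at large self-coupling}

\noindent Let $\alpha^2>1/2$. Choose $\varepsilon\in(0,1)$ with $2\alpha^2(1-\varepsilon)^2=1+\eta>1$, and put
\begin{equation}
r_*=\frac\varepsilon{\sqrt{1+\eta}},\qquad r_\beta=\frac{\sqrt{2(1+\eta)}}{\beta\varepsilon\alpha^2}.
\end{equation}
For $r_\beta\le r\le r_*$, one of the three terms of (\ref{U}) always ensures $2U\ge1+\eta$. The first does so if $|w|^2\le1-\varepsilon$, the third if $h^2\le(1-\varepsilon)\alpha^2$, and the second in the remaining case. On an untrapped slice (\ref{ineq}) gives $(rN)'\le1-2U$, and hence
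\begin{equation}
r_*N(r_*)\le r_\beta-\eta\,(r_*-r_\beta).
\end{equation}
The right side is negative for large $\beta$. \emph{No untrapped slice then extends from the centre to $r_*$, and there is no collapse solution.} This completes the proof of (ii). The value $\xi=1$ is the one at which the deficit solid angle of a global monopole \cite{bv} reaches $4\pi$.\\

\noindent The four cases are collected in Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|}
\hline
\ {\bf Case}\ \ & $\xi$ & $\lambda$ & $|q_e|$ &\ Extremal dyon forms\ \ \\ \hline\hline
{\bf I} & $\xi\le1$ &\ arbitrary\ \ &\ arbitrary\ \ & yes\\ \hline
{\bf II} & $\ 1<\xi<\pi/\sqrt2\ $ & small & large & yes\\ \hline
{\bf III} & $\xi>1$ & large & arbitrary & no\\ \hline
{\bf IV} & $\xi\ge\pi/\sqrt2$ & arbitrary & arbitrary & no\\ \hline
\end{tabular}
\caption{Formation of the extremal dyon from untrapped data. In Case II the charge is chosen first, depending on $\xi$, and then $\lambda$. Case III shows that the range of $\xi$ in Case I is maximal, and Case II shows the same for Case IV.}\label{tab}
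\end{table}

\section{Summary, Conclusions and Future Directions}

\noindent We have shown that Vaidya dyons arise as the exact exterior of solutions with smooth initial data and a non-Abelian core, inside which the charge functions may vary with time. These solutions can collapse to extremal dyonic black holes in finite advanced time, and they provide spherically symmetric counterexamples to the third law with magnetic charge. The values $\xi=1$ and $\xi=\pi/\sqrt2$ mark exactly where such a collapse ceases to be possible for all, and for any, choices of $\lambda$ and $q_e$. The construction uses a linear constraint equation on a spacelike slice and needs no matching of transverse derivatives, so the solutions are $C^\infty$.\\

\noindent The answer differs from the Abelian one. By (\ref{wave}), the charged vector boson has mass-to-charge ratio $\alpha$ in the Higgs vacuum. A scalar field of fixed mass cannot produce an extremal black hole once this ratio reaches $1$ \cite{reall,lee}. Here the collapse remains possible up to $\alpha=\pi/2$, because the charge can be deposited where the Higgs field vanishes.\\

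\noindent Three questions are left open. We have not located the boundary between Cases II and III at given $\lambda$ and $q_e$. Our initial slices contain no trapped or marginal spheres, apart from the deliberate ones in the third law examples, but unlike those of \cite{ku} they do meet the region inside the event horizon. It would be of interest to move them entirely outside it. Finally, we do not know whether (\ref{bound}) holds without spherical symmetry.

\end{document}
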